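# Sharp dimension-free stability of the spectral gap splitting theorem in negative effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai proved that a weighted manifold with $\mathrm{Ric}_N\ge K>0$, $N<-1$, and minimal first eigenvalue is a warped product $\mathbb R\times_{\cosh}\Sigma$. We prove that if the spectral gap is within $\varepsilon$ of its minimum, then the manifold is within $C(N)\sqrt\varepsilon$ of such a warped product, in a distance that metrizes Gromov's concentration topology. The constant is independent of the dimension, and the exponent $1/2$ is optimal. For $N=\infty$ we obtain the same estimate up to a logarithm. This answers, for smooth weighted manifolds, a question of Bertrand and Fathi.

## 1. Introduction

Throughout, $(M,g)$ is a complete connected manifold without boundary, of dimension $n\ge1$, and $m=e^{-\psi}\mathrm{vol}_g$ is a smooth probability measure. Put
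$$
\mathrm{Ric}_N=\mathrm{Ric}+\nabla^2\psi-\frac{d\psi\otimes d\psi}{N-n},\qquad
\lambda_1=\inf_f\frac{\int|\nabla f|^2\,dm}{\mathrm{Var}_m(f)},
$$
and $\Delta_m=\Delta-\langle\nabla\psi,\nabla\,\cdot\,\rangle$. By scaling, we normalize a positive curvature bound to $\mathrm{Ric}_N\ge1-N$ when $N<0$, and to $\mathrm{Ric}_\infty\ge1$ when $N=\infty$.

### Known results

For $N<0$ one has $\lambda_1\ge-N$ (Kolesnikov–Milman [KM], Ohta [O]). Mai [M1] proved that if $N<-1$ and $-N$ is an eigenvalue, then
$$
M=\mathbb R\times\Sigma,\qquad g=dt^2+\cosh^2t\;g_\Sigma,\qquad m\propto\cosh^{N-1}t\,dt\otimes m_\Sigma .
$$
He deduced isoperimetric rigidity in [M2]. For $N=\infty$, the equality $\lambda_1=1$ forces a Gaussian line to split off. This is due to Cheng–Zhou [CZ], and to Gigli–Ketterer–Kuwada–Ohta [GKKO] for RCD spaces.

For almost equality, the best known results control the one-dimensional law $u_\#m$ of an eigenfunction $u$. Bertrand–Fathi [BF] treated $N=\infty$, and Fathi–Gentil–Serres [FGS] also treated $N<-1$. Fathi–Violo [FV, Theorem 5.1] recently obtained Wasserstein estimates with the sharp exponent in both cases. On Euclidean space, where the metric is already a product, approximate splitting of the measure for $N=\infty$ is proved in [DF, CF].

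These results do not give an approximate splitting of the metric. Bertrand and Fathi leave this open for $N=\infty$ [BF, Introduction], and note that the usual compactness argument is unavailable. I know of no such result for $N<-1$ either.

### New results

An *mm-space* is a complete separable metric space with a Borel probability measure. Write $\mathrm{Lip}_1$ for the set of real 1-Lipschitz functions, and $a\wedge b=\min(a,b)$.

For mm-spaces $\mathcal X,\mathcal Y$, let $\mathsf D(\mathcal X,\mathcal Y)$ be the infimum of all $\alpha$ for which there is a coupling $\Pi$ of the two measures with the following property. For every $f\in\mathrm{Lip}_1(\mathcal X)$ there is $F\in\mathrm{Lip}_1(\mathcal Y)$ with
$$
\int 1\wedge|f(x)-F(y)|\,d\Pi(x,y)\le\alpha,
$$
and the same holds with $\mathcal X$ and $\mathcal Y$ exchanged.

Gromov's observable distance $d_{\rm conc}$ is defined in the same way with the Ky Fan metric, so $d_{\rm conc}^2\le\mathsf D\le2d_{\rm conc}$. Thus $\mathsf D$ metrizes the concentration topology. It vanishes exactly when there is a measure-preserving isometry between the supports; see [G, Chapter $3\frac12$] and [S, Chapter 5].

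For an mm-space $Z$, let $\mathbb R\times_{\cosh}Z$ be $\mathbb R\times Z$ with the probability measure proportional to $\cosh^{N-1}t\,dt\otimes m_Z$ and the distance
$$
\cosh d\big((t,z),(t',z')\big)=\cosh t\cosh t'\cosh d_Z(z,z')-\sinh t\sinh t'. \tag{1}
$$
For Riemannian $Z$, this is the distance of $dt^2+\cosh^2t\,g_Z$.

For an eigenfunction $u$, let $\Sigma_u$ be the nodal set $\{u=0\}$. We give it the restriction of the distance of $M$ and the probability measure proportional to $|\nabla u|e^{-\psi}\mathcal H^{n-1}$.

**Theorem A.** *Let $N<-1$. There are $\varepsilon_0,C>0$, depending only on $N$, with the following property. Suppose $\mathrm{Ric}_N\ge1-N$ and $\lambda_1\le-N+\varepsilon$, where $0<\varepsilon\le\varepsilon_0$. Then $\lambda_1$ is an eigenvalue, and every corresponding eigenfunction $u$ satisfies*
$$
\mathsf D\big(M,\ \mathbb R\times_{\cosh}\Sigma_u\big)\le C\sqrt\varepsilon .
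$$

When $\lambda_1=-N$, letting $\varepsilon\to0$ recovers Mai's splitting, without assuming that an eigenfunction exists.

**Theorem B.** *There are universal $\varepsilon_0,C>0$ with the following property. Suppose $\mathrm{Ric}_\infty\ge1$ and $\lambda_1\le1+\varepsilon$, where $0<\varepsilon\le\varepsilon_0$. Then every first eigenfunction $u$ satisfies*
$$
\mathsf D\big(M,\ \mathbb R\times\Sigma_u\big)\le C\sqrt\varepsilon\,\log^{5/2}(1/\varepsilon).
$$
*Here $\mathbb R$ carries the standard Gaussian measure, and the product carries the $\ell^2$ distance.*

**Theorem C.** *Let $N<-1$. There are $c_0,C>0$ and, for all small $\delta>0$, weighted surfaces $M_\delta$ with $\mathrm{Ric}_N\ge1-N$ and $\lambda_1\le-N+C\delta^2$, such that*
$$
\mathsf D(M_\delta,\ \mathbb R\times_{\cosh}Z)\ge c_0\delta\qquad\text{for every mm-space }Z.
$$

So the rate in Theorem A cannot be improved by any choice of fibre. We do not claim that the logarithm in Theorem B is necessary, or that $\Sigma_u$ satisfies a curvature bound when the gap is not minimal.

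### Method

We add one dimension to $M$. The resulting manifold $\widehat M$ contains both $M$ and the model space as hypersurfaces. It carries a measure-preserving flow that is almost a rotation, and a quarter turn takes one hypersurface close to the other. We show that this flow almost preserves $L^1$ transport costs, and conclude by duality. The sharp rate comes from averaging over the angle of rotation.

Integrating a Hessian error along geodesics follows Cheeger–Colding [CC]. We replace their segment inequality by a dimension-free consequence of Klartag's needle decomposition [K]. Following Wasserstein distances along a flow is an idea used in [GKKO]. Estimates like those of Lemma 1, and Stein's method as in Lemma 2, appear in [BF, FGS].

### Notation

We prove Theorems A and B together, using the following notation.

| | $\kappa$ | $b$ | $c(t)$ | $w(t)$ | $p(t)$ |
|---|---|---|---|---|---|
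| Theorem A | $1$ | $-N$ | $\cosh t$ | $\sinh t$ | $\cosh^{-b}t$ |
| Theorem B | $0$ | $1$ | $1$ | $t$ | $e^{-t^2/2}$ |

Put $v=w/c$. Then
$$
c^2=1+\kappa w^2,\qquad v'=c^{-2},\qquad p'=-bvp .
$$
The model measure on the line is $\nu=z_0^{-1}(p/c)\,dt$, where $z_0=\int_{\mathbb R}p/c\,dt$.

Put $\eta=\sqrt\varepsilon$ and $\lambda=\lambda_1$. The hypotheses become $\mathrm{Ric}_N\ge b+\kappa$ and $\lambda\le b+\eta^2$. Constants $C$ depend only on $N$, and $\eta$ is small in terms of $N$.

## 2. The eigenfunction and its nodal set

We use the isoperimetric inequality of Milman [Mi] for $\kappa=1$, and of Bakry–Ledoux [BL] for $\kappa=0$. It states that the boundary measure of a set $A\subset M$ is at least $I(m(A))$, where $I(a)$ is the density of $\nu$ at its $a$-quantile. Since $I(a)\ge C^{-1}\min(a,1-a)$, we have
$$
\Big\|f-\int f\,dm\Big\|_{L^1(m)}\le C\int|\nabla f|\,dm. \tag{2}
$$

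As $a\to0$, the ratio $I(a)/a$ tends to $b+1$ if $\kappa=1$, and to $\infty$ if $\kappa=0$. Apply the coarea formula and Cauchy–Schwarz to $f^2$, for $f$ supported outside a large compact set. For $\kappa=1$ this gives
$$
\int|\nabla f|^2dm\ge\Big(\frac{(b+1)^2}4-o(1)\Big)\int f^2dm
$$
as the compact set exhausts $M$. By the decomposition principle, the essential spectrum lies in $[(b+1)^2/4,\infty)$. For $\kappa=0$ the same argument shows that it is empty. Since $(b+1)^2/4>b$ for $b>1$, the number $\lambda$ is an eigenvalue when $\eta$ is small.

Fix a smooth $u\in W^{1,2}(m)$ with $\Delta_mu=-\lambda u$, normalized by $(b-\kappa)\int u^2dm=1$. Define
$$
\gamma=\frac b\lambda,\qquad B=\nabla^2u-\frac{\kappa u}{\gamma}g,\qquad
h=\gamma|\nabla u|^2-\kappa u^2-1,\qquad \beta=\|B\|_{\rm op}+\eta^2|u| .
$$
Then $\int h\,dm=0$ and $\nabla h=2\gamma B(\nabla u)$.

**Lemma 1.** *We have $1-\eta^2\le\gamma\le1$ and $\|\nabla^2u-\kappa ug\|_{\rm op}\le\beta$. Moreover,*
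$$
\|\beta\|_{L^2(m)}+\|h\|_{L^1(m)}\le C\eta .
$$

*Proof.* Put $D=|B|^2-\kappa(\operatorname{tr}B)^2/(n+b)$, and let $B_0$ be the trace-free part of $B$. Since $nb/(n+b)\ge1/2$,
$$
D\ge|B_0|^2+\tfrac12(\operatorname{tr}B/n)^2\ge\tfrac13\|B\|_{\rm op}^2 .
$$
For $\kappa=1$ we have $\langle\nabla\psi,\nabla u\rangle=\operatorname{tr}B+(n+b)u/\gamma$. Substituting this in Bochner's formula gives the following inequality, which for $\kappa=0$ is immediate:
$$
\tfrac12\Delta_m|\nabla u|^2\ge D-\frac{\kappa\lambda^2}{b}u^2+(b+\kappa-\lambda)|\nabla u|^2 .
$$
Integrate against $\chi^2$, where $\chi$ is a cutoff equal to $1$ on a ball of radius $R$ and $|\nabla\chi|\le1/R$. The left side becomes
$$
-2\int\chi\,\nabla^2u(\nabla u,\nabla\chi)\,dm\le\frac1R\int\big(\chi^2D+C(u^2+|\nabla u|^2)\big)dm .
$$
Absorbing the first term and letting $R\to\infty$ gives
$$
0\le\int D\,dm\le\frac{\lambda(b+\kappa)}b(\lambda-b)\int u^2dm\le C\eta^2 .
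$$
In particular $\lambda\ge b$, and the assertions about $\gamma$ and $\beta$ follow. The bound on $h$ follows from (2) and $|\nabla h|\le2\beta|\nabla u|$. ∎

Let $\Sigma=\{u=0\}$ and $\Sigma^\circ=\Sigma\cap\{\nabla u\ne0\}$. Put
$$
\mathfrak a=\gamma|\nabla u|e^{-\psi}\mathcal H^{n-1}|_{\Sigma^\circ},\qquad H=1\wedge|h| .
$$

**Lemma 2.** *We have $|z_0\,\mathfrak a(\Sigma)-1|\le C\eta$ and $\int H\,d\mathfrak a\le C\eta$.*

*Proof.* For compactly supported Lipschitz $F$, the divergence theorem gives
$$
\int F\,d\mathfrak a=\int_{\{u>0\}}\big(buF-\gamma\langle\nabla u,\nabla F\rangle\big)dm. \tag{3}
$$
To justify this near critical points, multiply $F$ by $\chi(|\nabla u|/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The extra integrand is bounded by a constant times $|F||\nabla^2u|\mathbf 1_{\{0<|\nabla u|<2\delta\}}$, so its integral tends to $0$ with $\delta$. Cutoffs at infinity then extend (3) to bounded locally Lipschitz $F\ge0$ with $\langle\nabla u,\nabla F\rangle\in L^1$.

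Define $\varphi$ on $[0,\infty)$ by $\varphi(w(t))=p(t)^{-1}\int_t^\infty p/c$. Then
$$
bx\varphi-(1+\kappa x^2)\varphi'=1,\qquad\varphi(0)=z_0/2 .
$$
Since $w(t)\int_t^\infty p/c\le\int_t^\infty vp=p(t)/b$, we have $0\le bx\varphi\le1$. Hence $-1\le\varphi'\le0$.

Apply (3) with $F=\varphi(|u|)$ to both $u$ and $-u$, and add the results:
$$
z_0\,\mathfrak a(\Sigma)=m(u\ne0)-\int_{\{u\ne0\}}\varphi'(|u|)\,h\,dm .
$$
Almost everywhere on $\{u=0\}$ we have $h=-1$. Thus $|z_0\mathfrak a(\Sigma)-1|\le\|h\|_1$.

For the second claim take $F=H\,(1-|u|)_+$. On $\{0<u<1\}$ we have $\gamma|\nabla u|^2\le2+|h|$. Also $\nabla H=0$ where $|h|>1$. So the integrand in (3) is bounded in absolute value by $C(|h|+\beta)$, and Lemma 1 applies. ∎

## 3. One more dimension

Let
$$
\widehat M=\mathbb R\times M,\qquad \hat g=dt^2+c(t)^2g,\qquad \hat m=p(t)\,dt\otimes m .
$$
This manifold is complete and has finite measure. The symbols $\nabla u$ and $|\nabla u|$ continue to refer to $g$.

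By (1), or by the product formula when $\kappa=0$, the distance $\hat d$ restricts to the distance of $M$ on $\{0\}\times M$. On $Y=\mathbb R\times\Sigma$ it restricts to the distance of the model space in Theorem A or B.

For a function $f$ on $M$, the warped product formulas give
$$
\widehat\nabla^2w=\kappa w\hat g,\qquad
\widehat\nabla^2(cf)-\kappa cf\,\hat g=c\,(\nabla^2f-\kappa fg). \tag{4}
$$

We claim that $\widehat{\mathrm{Ric}}_{N+1}\ge b$. This is clear for $\kappa=0$. For $\kappa=1$, put $V=e^{\psi/(n+b)}$. Then
$$
\mathrm{Ric}_N-(b+1)g=\mathrm{Ric}+(n-1)g+(n+b)\frac{\nabla^2V-Vg}{V}. \tag{5}
$$
On $\widehat M$ the corresponding identity holds with $n+1$, $N+1$, $b-1$ and $cV$ in place of $n$, $N$, $b$ and $V$. We also have $\widehat{\mathrm{Ric}}+n\hat g=\mathrm{Ric}+(n-1)g$. Together with (4), this yields
$$
\widehat{\mathrm{Ric}}_{N+1}-b\hat g=\mathrm{Ric}_N-(b+1)g\ge0,
$$
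where tensors on $M$ are pulled back to $\widehat M$.

For a compactly supported signed measure $\rho$ of total mass zero, put
$$
\|\rho\|_{\rm KR}=\sup_{F\in\mathrm{Lip}_1(\widehat M)}\int F\,d\rho=W_1(\rho_+,\rho_-).
$$

**Lemma 3.** *Suppose in addition that $|\rho|\le A\hat m$, and let $\Pi$ be an optimal plan for $W_1(\rho_+,\rho_-)$. Then $\Pi$-almost every pair $(x,y)$ is joined by a minimizing segment $[x,y]$ such that*
$$
\sigma:=\int\mathcal H^1|_{[x,y]}\,d\Pi(x,y)\le CA\,\hat m .
$$
*Moreover, $\Pi(\hat d>2l)\le CA\,p(l)$ for all $l>0$.*

*Proof.* Let $F$ be a maximizer for $\|\rho\|_{\rm KR}$. Klartag's theorems [K, Theorems 1.4 and 1.5] apply to complete weighted manifolds of dimension at least $2$ whose effective dimension is negative or infinite. Applied to $\widehat M$, they give the following.

- The measure $\rho$ is concentrated on a set $\mathcal S$ on which $|F(x)-F(y)|=\hat d(x,y)$ is an equivalence relation. Its classes $\mathcal I$ are open minimizing geodesics.
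- There is a disintegration $\hat m|_{\mathcal S}=\int\hat m_{\mathcal I}\,d\mathfrak q(\mathcal I)$. In arclength, almost every $\hat m_{\mathcal I}$ has a smooth density $\varrho=e^{-\Psi}$ with $\Psi''\ge b-\kappa(\Psi')^2/b$.

For $\kappa=1$, the last inequality says $(e^{\Psi/b})''\ge e^{\Psi/b}$. For $\kappa=0$, it says $\Psi''\ge1$. Almost every $\hat m_{\mathcal I}$ is finite, so there is a finite point $s_{\mathcal I}$, possibly an endpoint, such that $\varrho$ increases before it and decreases after it. ODE comparison gives
$$
\varrho(s+l)\le\varrho(s)p(l)\qquad(s>s_{\mathcal I},\ l>0),
$$
and the symmetric estimate for $s<s_{\mathcal I}$. Consequently,
$$
\min\{\hat m_{\mathcal I}(-\infty,s),\ \hat m_{\mathcal I}(s,\infty)\}\le C\varrho(s),\qquad
\hat m_{\mathcal I}(|s-s_{\mathcal I}|>l)\le p(l)\,\hat m_{\mathcal I}(\mathcal I). \tag{6}
$$

By Kantorovich duality, $\Pi$-almost every pair lies in a single class. Conditioning on that class gives $\Pi=\int\Pi_{\mathcal I}\,d\mathfrak q$, where both marginals of $\Pi_{\mathcal I}$ are at most $A\hat m_{\mathcal I}$.

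A segment passing through $s$ has an endpoint on each side of $s$. By (6), the $\Pi_{\mathcal I}$-mass of such segments is at most $CA\varrho(s)$. A segment longer than $2l$ has an endpoint at distance more than $l$ from $s_{\mathcal I}$. Integrating in $\mathcal I$ proves both claims. ∎

## 4. An approximate rotation

On $\widehat M$ define
$$
U=c(t)u,\qquad X=\gamma v(t)\nabla u-u\,\partial_t .
$$
Direct computation gives
$$
\operatorname{div}_{\hat m}X=0,\qquad Xw=-U,\qquad XU=(1+h)w,\qquad |X|_{\hat g}^2\le U^2+(1+h)w^2. \tag{7}
$$
It also gives $\frac12\mathcal L_X\hat g=\gamma c^2vB+(\gamma-1)\,dt\cdot du$, where the last product is symmetric. Therefore
$$
\|\tfrac12\mathcal L_X\hat g\|_{\rm op}\le|v|\beta+\eta^2|\nabla u|. \tag{8}
$$

Give $Y$ the measure $\mu=(p/c)\,dt\otimes\mathfrak a$. By Lemma 2, $|\mu(Y)-1|\le C\eta$. The probability measure of the model space is $m_Y=\mu/\mu(Y)$.

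The set $Y^\circ=(\mathbb R\setminus\{0\})\times\Sigma^\circ$ has full $\mu$-measure. For $y\in Y^\circ$, let $y_s$ be the trajectory of $X$ starting at $y$, and put
$$
r=r(y)=|w(y)|,\qquad \zeta(s)=\frac{(w+iU)(y_s)}{w(y)} .
$$
Let $T=T(y)$ be the supremum of the times $s\le2$ up to which the trajectory exists and $\int_0^s|h(y_{s'})|\,ds'\le1/100$. Put
$$
E=E(y)=\int_0^T|h(y_s)|\,ds\le\tfrac1{100}.
$$
By (7), $\zeta'=i\zeta+ih\operatorname{Re}\zeta$ and $\zeta(0)=1$. Gronwall's inequality and (7) give, up to time $T$,
$$
|\zeta(s)-e^{is}|\le2E,\qquad |X|_{\hat g}(y_s)\le2r\big(1+|h(y_s)|\big). \tag{9}
$$
The trajectory thus has finite length, so by completeness it extends past $T$. In particular, $E<1/100$ implies $T=2$.

**Lemma 4.** *The map $(s,y)\mapsto y_s$ is injective on $\{y\in Y^\circ,\ 0\le s\le T(y)\}$. For Borel $F\ge0$,*
$$
\int r\int_0^{T}F(y_s)\,ds\,d\mu(y)\le\int F\,d\hat m. \tag{10}
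$$
*Furthermore,*
$$
\int(1+r)E\,d\mu\le C\eta. \tag{11}
$$

*Proof.* We first show that $u(y_s)\ne0$ for $0<s\le T$. For $s\le1$, (9) shows that $w(y_s)$ keeps its sign. Since $Xu=\gamma v|\nabla u|^2$, the function $u(y_s)$ is monotone there, and its initial derivative is nonzero. For $1\le s\le T$, (9) gives $\operatorname{Im}\zeta>0$. So the trajectory does not return to $Y$, which proves injectivity.

The flux of $X$ through $Y^\circ$ with respect to $\hat m$ is $p|v|\,dt\otimes\mathfrak a=r\mu$. Since $X$ is divergence free, the map $(s,y)\mapsto y_s$ pulls $\hat m$ back to $r\,ds\,d\mu$. This proves (10). Taking $F=|h|$ gives $\int rE\,d\mu\le C\eta$.

It remains to bound $\int_{\{r\le1\}}E\,d\mu$. Along a trajectory with $r\le1$ we have $|u|\le2$ and $|v|\le2r$. Where $|h|\le1$, we also have $\gamma|\nabla u|^2\le6$. Since $Xh=2\gamma^2vB(\nabla u,\nabla u)$, it follows that
$$
\Big|\frac d{ds}H(y_s)\Big|\le24\,r\beta(y_s)\quad\text{for almost every }s\le T.
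$$
Next, $E\le2\sup_{s\le T}H(y_s)$. Indeed, either $H=|h|$ along the whole trajectory or this supremum equals $1$. Hence
$$
E\le2H(y)+48\,r\int_0^T\beta(y_s)\,ds .
$$
Integrate over $\{r\le1\}$ and use (10) together with Lemmas 1 and 2. ∎

Consider the open subset $\{E<1/100\}$ of $Y^\circ$. There $\operatorname{Re}\zeta$ is positive on $[0,1]$, has derivative $-\operatorname{Im}\zeta<0$ on $[1,2]$, and is negative at $2$. It therefore has a unique zero $\tau(y)\in(0,2)$. By (9), $|\tau-\pi/2|\le4E$. Define
$$
P(y)=y_{\tau(y)}\in\{0\}\times M=M .
$$
By transversality and Lemma 4, $P$ is an injective local diffeomorphism. It preserves flux, and the flux through $\{0\}\times M$ is $|u|m$. Thus
$$
P^*m=J\mu,\qquad J=\frac r{|u\circ P|}=\frac1{|\zeta(\tau)|}\ge1-2E .
$$

We have $\mu(r\le3\eta)\le C\eta$. By (11), we can therefore choose a compact set
$$
G\subset\{E<1/100,\ r>3\eta\}\qquad\text{with }\mu(Y\setminus G)\le C\eta .
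$$
Put $\omega=\min\{1,J,1/\mu(Y)\}\,\mu|_G$. Using (11) once more, we get
$$
\omega\le\mu,\qquad\omega\le m_Y,\qquad P_\#\omega\le m,\qquad\omega(G)\ge1-C\eta. \tag{12}
$$

## 5. Proof of Theorems A and B

For $\kappa=1$ we need the following one-dimensional estimate.

**Lemma 5.** *On $[0,L]$, suppose that $w''=w$ and $|\ell''-\ell|\le\beta$, where $\ell\in C^2$ and $\beta$ is continuous. Then, with a universal constant $C$,*
$$
\int_0^L(1\wedge|w|)\,\beta\,ds\le|\ell(0)|+|\ell(L)|+C\int_0^L\beta\Big(1\wedge\frac{|w|^{1/2}\beta^2}{\ell^2}\Big)ds .
$$
*The last minimum is taken to be $1$ where $\ell=0$.*

*Proof.* We may assume $w=A_+e^s+A_-e^{-s}\not\equiv0$. Put
$$
\Theta=1\wedge(|A_+|e^s+|A_-|e^{-s}),\qquad k=\Big(\frac{\Theta}{1\wedge|w|}\Big)^{1/4}.
$$
The function $\log\Theta$ is 1-Lipschitz, and $1\le k\le|\coth(s-s_0)|^{1/4}$ for some $s_0\in\mathbb R$. So there is a universal $C_0\ge1$ such that
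$$
\int_0^Le^{-|s-s'|}\,\Theta(s)^{1/2}k(s)\,ds\le C_0\,\Theta(s')^{1/2}\qquad(0\le s'\le L).
$$
The maximum principle gives
$$
|\ell(s)|\le|\ell(0)|e^{-s}+|\ell(L)|e^{s-L}+\tfrac12\int_0^Le^{-|s-s'|}\beta(s')\,ds' .
$$
Writing $Q=\int_0^L\Theta^{1/2}\beta\,ds$, we obtain
$$
\int_0^L\Theta^{1/2}k|\ell|\,ds\le C_0\big(|\ell(0)|+|\ell(L)|+Q\big).
$$
Hence the set where $\beta<k|\ell|/(2C_0)$ contributes at most $\frac12(|\ell(0)|+|\ell(L)|+Q)$ to $Q$. Almost everywhere on its complement,
$$
\Theta^{1/2}=k^2(1\wedge|w|)^{1/2}\le4C_0^2\Big(1\wedge\frac{|w|^{1/2}\beta^2}{\ell^2}\Big).
$$
Absorb $Q/2$, and use $1\wedge|w|\le\Theta^{1/2}$. ∎

Put $\eta_*=\eta$ if $\kappa=1$, and $\eta_*=\eta\log^{5/2}(1/\eta)$ if $\kappa=0$.

**Proposition 6.** *For every Borel $\phi:G\to[-1,1]$ with $\int\phi\,d\omega=0$,*
$$
\big|\,\|\phi\omega\|_{\rm KR}-\|P_\#(\phi\omega)\|_{\rm KR}\big|\le C\eta_* .
$$

*Proof.* **Step 1: thickening.** For $0\le\theta\le\pi/2$, define $\rho_\theta$ by
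$$
\int F\,d\rho_\theta=\int_G\phi(y)\,\frac r\eta\int_0^{\eta/r}F(y_{\theta+s})\,ds\,d\omega(y).
$$
Here $\theta+s\le\pi/2+1/3<2$. These measures have total mass zero, are supported in one compact set, and are transported by the flow of $X$. By (10),
$$
|\rho_\theta|\le\eta^{-1}\hat m. \tag{13}
$$
For $0\le s\le\eta/r$, the speed bound in (9) shows that both $\hat d(y_s,y)$ and $\hat d(y_{\pi/2+s},P(y))$ are at most $2\eta+10rE$. So (11) gives
$$
\|\rho_0-\phi\omega\|_{\rm KR}+\|\rho_{\pi/2}-P_\#(\phi\omega)\|_{\rm KR}\le C\eta .
$$
The function $W(\theta)=\|\rho_\theta\|_{\rm KR}$ is Lipschitz, because $X$ is bounded on compact sets. It now suffices to prove
$$
\int_0^{\pi/2}|W'|\,d\theta\le C\eta_*. \tag{14}
$$

**Step 2: first variation.** Fix an interior $\theta$ at which $W$ is differentiable, and take $\Pi$ and $\sigma$ from Lemma 3 for $\rho_\theta$. By (13), $\sigma\le C\eta^{-1}\hat m$.

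All segments of the plan lie in a compact set. Move them by the flow for a short time $s$. Their endpoints give a plan for $\rho_{\theta+s}$, so the first variation of length yields
$$
W(\theta+s)\le W(\theta)+|s|\int\|\tfrac12\mathcal L_X\hat g\|_{\rm op}\,d\sigma+O(s^2).
$$
Using both signs of $s$, together with (8), we get
$$
|W'(\theta)|\le\int|v|\beta\,d\sigma+C\eta. \tag{15}
$$

**Step 3: the rotating hypersurface.** Put $\ell_\theta=U\cos\theta-w\sin\theta$. We record three properties of this function.

First, (4) and Lemma 1 show that along every unit speed geodesic of $\widehat M$,
$$
w''=\kappa w,\qquad|\ell_\theta''-\kappa\ell_\theta|\le\beta. \tag{16}
$$
Second, (9) gives $|\ell_\theta(y_{\theta+s})|\le r(s+2E)$. So by (11),
$$
\int\big(|\ell_\theta(x)|+|\ell_\theta(y)|\big)d\Pi(x,y)=\int|\ell_\theta|\,d|\rho_\theta|\le C\eta. \tag{17}
$$
Third, at a fixed point of $\widehat M$, the function $\theta\mapsto\ell_\theta$ is a sinusoid of amplitude at least $|w|$. Hence, when $w\ne0$ and $a\ge0$,
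$$
\int_0^{\pi/2}\Big(1\wedge\frac{a^2}{\ell_\theta^2}\Big)d\theta\le C\Big(1\wedge\frac a{|w|}\Big). \tag{18}
$$

**Step 4: the case $\kappa=1$.** Here $|v|\le1\wedge|w|$. Apply Lemma 5 on each segment of the plan. From (15)–(17) and the bound on $\sigma$,
$$
|W'(\theta)|\le C\eta+\frac C\eta\int\beta\Big(1\wedge\frac{|w|^{1/2}\beta^2}{\ell_\theta^2}\Big)d\hat m .
$$
Integrate in $\theta$, using (18) with $a=|w|^{1/4}\beta$. Since $\beta$ does not depend on $t$,
$$
\int_0^{\pi/2}|W'|\,d\theta\le C\eta+\frac C\eta\int_{\mathbb R}|w|^{-3/4}p\,dt\int_M\beta^2dm\le C\eta .
$$

**Step 5: the case $\kappa=0$.** Here $v=w=t$. Put $\Lambda=8\sqrt{\log(1/\eta)}$. We split the integral $\int|t|\beta\,d\sigma$ into three parts.

The region $\{|t|>\Lambda\}$ contributes at most $C\eta^{-1}e^{-\Lambda^2/2}\|\beta\|_1\le C\eta$.

By Lemma 3, the part of $\sigma$ coming from segments longer than $\Lambda$ has mass at most $C\eta^{-1}\Lambda e^{-\Lambda^2/8}=C\Lambda\eta^7$. Also $\int\beta^2d\sigma\le C\eta$. By Cauchy–Schwarz, this part contributes at most $C\Lambda^{3/2}\eta^4\le C\eta$ on $\{|t|\le\Lambda\}$.

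On a segment of length $L\le\Lambda$, (16) gives
$$
\int_0^L|\ell_\theta|\,ds\le\Lambda\big(|\ell_\theta(0)|+|\ell_\theta(L)|\big)+\Lambda^2\int_0^L\beta\,ds .
$$
Split the segment according to whether $2\Lambda^2\beta\le|\ell_\theta|$, and absorb as in Lemma 5. This gives
$$
\Lambda\int_0^L\beta\,ds\le|\ell_\theta(0)|+|\ell_\theta(L)|+2\Lambda\int_0^L\beta\,\mathbf 1_{\{|\ell_\theta|<2\Lambda^2\beta\}}\,ds .
$$
Combining the three parts with (15) and (17), we obtain
$$
|W'(\theta)|\le C\eta+\frac{C\Lambda}\eta\int\beta\,\mathbf 1_{\{|\ell_\theta|<2\Lambda^2\beta\}}\,d\hat m .
$$
Now use (18) with $a=2\Lambda^2\beta$, and the bound $\int(1\wedge a/|t|)\,p\,dt\le2\eta+Ca\log(1/\eta)$. The result is
$$
\int_0^{\pi/2}|W'|\,d\theta\le C\eta+\frac{C\Lambda}\eta\int(\eta\beta+\Lambda^4\beta^2)\,dm\le C\eta\Lambda^5 .
$$
This proves (14) in both cases. ∎

*Proof of Theorems A and B.* Consider the convex subsets of $L^1(\omega)$
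$$
\mathcal A_0=\{F|_G:F\in\mathrm{Lip}_1(Y)\},\qquad \mathcal A_1=\{f\circ P:f\in\mathrm{Lip}_1(M)\}.
$$
For any nonempty convex set $\mathcal A\subset L^1(\omega)$, the Hahn–Banach theorem gives
$$
\operatorname{dist}_{L^1(\omega)}(f,\mathcal A)=\sup_{|\phi|\le1}\Big(\int f\phi\,d\omega-\sup_{F\in\mathcal A}\int F\phi\,d\omega\Big).
$$
Both sets are invariant under adding constants, so only $\phi$ of mean zero contribute. Every 1-Lipschitz function on $Y$ or on $M$ extends to a 1-Lipschitz function on $\widehat M$. The inner suprema for $\mathcal A_0$ and $\mathcal A_1$ are therefore the two norms in Proposition 6. Hence the Hausdorff distance between $\mathcal A_0$ and $\mathcal A_1$ in $L^1(\omega)$ is at most $C\eta_*$.

By (12), we can complete $(P,\mathrm{id})_\#\omega$ to a coupling of $m$ and $m_Y$ by adding a measure of mass at most $C\eta$. This coupling shows that $\mathsf D(M,Y)\le C\eta_*$. ∎

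## 6. Proof of Theorem C

Let $b=-N>1$, and use the hyperboloid model
$$
\mathbb H^2=\{x_0^2-x_1^2-x_2^2=1,\ x_0>0\},\qquad o=(1,0,0).
$$
For $|\delta|\le1/2$, let $M_\delta$ be $\mathbb H^2$ with the probability measure
$$
m_\delta\propto V_\delta^{-b-2}\,\mathrm{vol},\qquad V_\delta=x_0+\frac{x_2^2}{x_0}+\delta x_1 .
$$
Every warped product has the reflection symmetry $t\mapsto-t$. We will show that $M_\delta$ fails to have such a symmetry at first order in $\delta$.

**Step 1: curvature and spectral gap.** The function $V_\delta$ is convex and 1-homogeneous on $\{x_0>0\}$. Unit speed geodesics satisfy $x''=x$, so $\nabla^2V_\delta\ge V_\delta g$. By (5), $\mathrm{Ric}_N\ge b+1$.

Since $x_0/2\le V_\delta\le3x_0$ and $b>1$, linear functions belong to $W^{1,2}(m_\delta)$. For $u_e=\langle e,x\rangle$, with the Minkowski product, we have $\nabla u_e=e+u_ex$. Therefore
$$
\Delta_{m_0}u_e=-bu_e-(b+2)\,\partial_eV_0/V_0 .
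$$
In particular, $x_1$ is an eigenfunction of $M_0$ with eigenvalue $b$. By Lemma 1, $\lambda_1(M_0)=b$, and every first eigenfunction solves $\nabla^2u=ug$. Such functions are linear, so the formula shows that the first eigenspace is $\mathbb Rx_1$.

The Rayleigh quotient of $x_1$ on $M_\delta$ is a smooth even function of $\delta$. Hence $\lambda_1(M_\delta)\le b+C\delta^2$.

**Step 2: an approximate reflection.** Suppose that the lower bound in Theorem C fails. Then, along a sequence $\delta\downarrow0$, there are warped products at distance $o(\delta)$ from $M_\delta$. We pass to subsequences freely.

Glue a nearly optimal coupling to its image under $t\mapsto-t$, over the warped product. This gives random pairs $(x,x')$ with both marginals equal to $m_\delta$, and numbers $0<\alpha=o(\delta)$, with two properties.

(a) For every $f\in\mathrm{Lip}_1(\mathbb H^2)$ there is $\tilde f\in\mathrm{Lip}_1(\mathbb H^2)$ with $\mathbb E[1\wedge|f(x)-\tilde f(x')|]\le\alpha$. The same holds with $x$ and $x'$ exchanged.

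(b) There are $\vartheta_\delta\in\mathrm{Lip}_1(\mathbb H^2)$ such that the law of $\vartheta_\delta(x)$ tends to $\nu$, and $\vartheta_\delta(x)+\vartheta_\delta(x')\to0$ in probability. These functions are obtained by approximating the coordinate $t$.

Apply (a) to $f=d(o,\cdot)$. By tightness of the $m_\delta$, the values $\tilde f(o)$ are bounded. So there is $R_0$, independent of $\delta$, such that
$$
|d(o,x)-d(o,x')|\le R_0
$$
with probability at least $1-2\alpha$. Let $\mathcal E$ be the event that this holds and that $d(o,x)\le R_0+4$.

**Step 3: it is close to an isometry.** Let $(z,z')$ be an independent copy of $(x,x')$. We claim that
$$
\mathbb E\big[1\wedge|d(x,z)-d(x',z')|\,;\ \mathcal E\times\mathcal E\big]\le C\alpha. \tag{19}
$$
For $\xi\in\partial\mathbb H^2$, let $f_\xi$ be the Busemann function vanishing at $o$. By (a) and continuity in $\xi$, we can choose $\tilde f_\xi\in\mathrm{Lip}_1$, piecewise constant in $\xi$, such that
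$$
e_\xi(x,x')=1\wedge|f_\xi(x)-\tilde f_\xi(x')|
$$
has mean at most $2\alpha$.

If $\xi$ is the endpoint of the ray from $x$ through $z$, then $d(x,z)=f_\xi(x)-f_\xi(z)$. Hence
$$
1\wedge\big(d(x,z)-d(x',z')\big)_+\le e_\xi(x,x')+e_\xi(z,z').
$$
Fix either of $x,z$ in $B(o,R_0+4)$, and distribute the other according to $m_\delta$ restricted to that ball. Polar coordinates show that $\xi$ then has uniformly bounded density with respect to the visual measure from $o$. So the right side has integral at most $C\alpha$ over $\mathcal E\times\mathcal E$. Exchanging primed and unprimed points completes the proof of (19).

Fix three small closed discs in $B(o,1)$ such that no geodesic meets all three. Sample three independent pairs $(z_i,z_i')$, conditioned on $\mathcal E$ and on $z_i$ lying in the $i$-th disc. These events have probability bounded below. By (19), some realization satisfies, for all $i,j$,
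$$
|d(z_i,z_j)-d(z_i',z_j')|\le C\alpha,\qquad
\mathbb E\big[1\wedge|d(x,z_i)-d(x',z_i')|\,;\ \mathcal E\big]\le C\alpha .
$$
The triangle $z_1z_2z_3$ is uniformly nondegenerate. By the law of cosines, there is an isometry $Q$ with $d(Qz_i,z_i')\le C\alpha$. In particular, $d(o,Qo)\le R_0+3$.

The $z_i$ form a uniformly nondegenerate basis of Minkowski space, and $\cosh d(x,z_i)=-\langle x,z_i\rangle$. On bounded sets, a point is therefore a Lipschitz function of its three distances to the $z_i$. Applying this to $x$ and $Q^{-1}x'$ gives
$$
\mathbb E\big[1\wedge d(Qx,x')\,;\ \mathcal E\big]\le C\alpha. \tag{20}
$$

Let $\chi\in C_c^\infty(B(o,1))$. Outside $\mathcal E$, both $\chi(Qx)$ and $\chi(x')$ vanish, except on an event of probability at most $2\alpha$. Thus (20) implies
$$
\int\chi\,d(Q_\#m_\delta-m_\delta)=o(\delta). \tag{21}
$$

**Step 4: the limiting isometry.** We may assume that $Q\to Q_0$. By (21) and analyticity, $Q_0$ preserves $V_0$. It therefore fixes $o$, the unique minimum point of $V_0$.

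By (b) and tightness, we may also assume that $\vartheta_\delta\to\vartheta$ locally uniformly, where $\vartheta\in\mathrm{Lip}_1$ and $\vartheta_\#m_0=\nu$. The function $\sinh\vartheta$ has mean zero, and
$$
\int|\nabla\sinh\vartheta|^2dm_0\le\int\cosh^2t\,d\nu=b\int\sinh^2t\,d\nu=b\int\sinh^2\vartheta\,dm_0 .
$$
So $\sinh\vartheta$ is a nonzero multiple of $x_1$. By (b) and (20), $x_1\circ Q_0=-x_1$ near $o$. We conclude that $Q_0=\operatorname{diag}(1,-1,\pm1)$. In particular, $(Q_0)_\#m_\delta=m_{-\delta}$.

**Step 5: linearization.** Write $Q=e^AQ_0$, where $A\to0$ is a Killing field. The measures $m_\delta$ and $m_{-\delta}$ have the same normalizing constant. On $B(o,1)$,
$$
V_{-\delta}\circ e^{-A}-V_\delta=-AV_0-2\delta x_1+O\big((|A|+\delta)^2\big).
$$
Divide (21) by $|A|+\delta$ and pass to the limit. We obtain a Killing field $A_*$ and a number $\delta_*\ge0$ such that
$$
|A_*|+\delta_*=1,\qquad A_*V_0+2\delta_*x_1=0\quad\text{on }B(o,1).
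$$
A Killing field is determined by three numbers $a_1,a_2,a_3$ through
$$
A_*x_0=a_1x_1+a_2x_2,\qquad A_*x_2=a_2x_0+a_3x_1 .
$$
In the coordinates $q_1=x_1/x_0$ and $q_2=x_2/x_0$, the equation becomes
$$
q_1\big(a_1(1-q_2^2)+2a_3q_2+2\delta_*\big)+a_2q_2(3-q_2^2)=0
$$
on an open set. This forces $a_1=a_2=a_3=\delta_*=0$, a contradiction. ∎
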